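# A short proof of Chong's characterization of the fine f-vectors of colored complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong characterized the fine f-vectors of colored complexes of arbitrary type by means of labeled binary trees, called generalized Macaulay representations. We give a short, self-contained proof. The leaves of a tree are boxes in a product of chains. Chong's recursive compatibility condition turns out to be a search for certain neighbors of the corners of these boxes, and it says that their union is an order ideal.

## 1. Introduction

The fine f-vector of a colored complex counts faces according to how many vertices of each color they contain. For one color, the possible vectors are given by the Kruskal–Katona theorem [7, 8]. Walker [9] settled type $(1,1)$, and Frohmader [6] settled type $(1,1,1)$. Björner, Frankl and Stanley [2] reduced the analogous problem for multicomplexes to the color-compressed case. Chong [4, Theorem 5.46] gave a characterization for every type.

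Chong's proof is the only one I know. It starts from the Clements–Lindström theorem and develops Macaulay decomposability and shedding sequences. It then establishes a bijection between representations and pure color-compressed balanced complexes, and proves that a relation $\preceq$ on representations is a partial order.

**What is new.** We prove the same theorem, for all types and with Chong's trees, without any of these ingredients. The proof cites no outside result, not even Kruskal–Katona. Its main step is Lemma 4, which identifies compatibility with a search procedure and thereby treats necessity and sufficiency together. It follows that representations describe exactly the order ideals (Proposition 5), and that $\preceq$ means containment of a shadow (Proposition 6).

We also correct one point. Chong gives two definitions of $\preceq$ and calls them equivalent. We use the first. Section 7 shows that the second, taken literally, makes the theorem false, and that a single axiom is responsible.

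**Borrowed ideas.** The family of sets attached to a tree, the splitting into deletion and link, and the left-to-right induction ending Lemma 4 come from [4]. Lemma 2 adapts Daykin's exchange argument [5]. Compressed families are viewed as order ideals in a product of chains by Bukh [3], who also has a version of Lemma 3(a).

## 2. Definitions and statement

Let $\mathbb P$ be the set of positive integers, let $[m]=\{1,\dots,m\}$, and let $e_1,\dots,e_n$ be the unit vectors. Vectors are compared componentwise, and $b>b'$ means $b\ge b'$ and $b\ne b'$.

### Complexes

A *vertex* is a pair $(m,t)\in\mathbb P\times[n]$, and $t$ is its *color*. Vertices of one color are ordered by $m$. We identify a finite set $F$ of vertices with a tuple $(F_1,\dots,F_n)$ of subsets of $\mathbb P$. Its *type* is $(|F_1|,\dots,|F_n|)$.

Let $C_k$ be the chain of $k$-subsets of $\mathbb P$ in colex order, so $A<B$ if $\max(A\triangle B)\in B$. The sets of type $b$ form the product poset $C_b=C_{b_1}\times\dots\times C_{b_n}$. An *ideal* is a finite down-closed subset of $C_b$.

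An *$a$-colored complex* is a finite simplicial complex $\Delta$ in which every color occurs and every face has type at most $a$. Put $\Delta_b=\Delta\cap C_b$. The *fine f-vector* is $(|\Delta_b|)_{0\le b\le a}$. The complex is *color-compressed* if every $\Delta_b$ is an ideal. It is *color-shifted* if replacing a vertex of a face by a smaller vertex of the same color, not already in the face, always gives a face.

### Trees

Consider a finite rooted tree in which each internal node $y$ has a left child $y^-$, a right child $y^+$ and a color $c(y)\in[n]$. Each leaf $u$ has color $0$ and a label $\omega(u)\in\mathbb P^n$. The nodes *below* $x$ include $x$ itself. Given $b>0$, define
$$\omega(y)=\omega(y^-)+e_{c(y)},$$
$$\nu(\mathrm{root})=b,\qquad \nu(y^-)=\nu(y),\qquad \nu(y^+)=\nu(y)-e_{c(y)}.$$
We call this a *tree of type $b$* if the following hold.

- **(T1)** Colors weakly decrease away from the root.
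- **(T2)** If $s>c(x)$, then $\omega_s$ is constant on the leaves below $x$, and hence on all nodes below $x$.
- **(T3)** $\omega_t(y^+)<\omega_t(y)$ for every internal node $y$ of color $t$.
- **(T4)** $\omega(u)\ge\nu(u)>0$ for every leaf $u$.

Its *value* is $\sum_u\prod_t\binom{\omega_t(u)}{\nu_t(u)}$, summed over the leaves.

For $0\le t\le n$, a node is *$t$-leading* if it is the first node of color at most $t$ on a path from the root to a leaf. For $t\geq1$, the *$t$-parts* of a $t$-leading node are the $(t-1)$-leading nodes below it, listed from left to right. Put
$$\psi_t(x)=\{\omega_t(y): c(y)=t,\ x\text{ is below }y^+\}.$$
If $c(x)\le t$, let $z=\rho_t(x)$ be the first node of color less than $t$ on the path that starts at $x$ and always goes right. The *$t$-signature* of $x$ is
$$\xi_t(x)=\psi_t(z)\cup\{\text{the }\nu_t(z)\text{ largest elements of }[\omega_t(z)]\}.$$

Let $1\le t<i\le n$, and let $x$ be $t$-leading with $\psi_i(x)\ne\emptyset$. Define $\zeta^i_t(x)$ by downward recursion on $t$.

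- If $t=i-1$, it is the $t$-leading node immediately to the left of $x$.
- Otherwise let $\tilde x$ be the $(t+1)$-leading ancestor of $x$. Then $\zeta^i_t(x)$ is the first $(t+1)$-part $z$ of $\zeta^i_{t+1}(\tilde x)$ with $\xi_{t+1}(z)\ge\xi_{t+1}(x)$.

The tree is *compatible* if all these nodes exist and satisfy $\xi_t(x)\le\xi_t(\zeta^i_t(x))$.

A *generalized $b$-Macaulay representation of $N>0$*, or simply a *representation*, is a compatible tree of type $b$ and value $N$ in which every internal node $y$, say of color $t$, satisfies the following.

- **(R1)** $\omega(y^+)\le\omega(y^-)$.
- **(R2)** $\omega_s(y^+)\le\omega_s(\rho_t(y^-))$ for all $s\ne t$.
- **(R3)** If $y$ is below the left child of a node of color $t$, then $\omega_t(y^+)=\omega_t(y)-1$.
- **(R4)** If $\nu_t(y)=1$, then $\omega_t(x)=\omega_t(y)-1$ for all $x$ below $y^+$.
- **(R5)** $y$ is not *cloning*. Here $y$ is cloning if its two subtrees are identical and $c(y^-)<t$.

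The only representation of $0$ is the empty one.

### The relation $\preceq$

To *prune* at an internal node $y$, add $e_{c(y)}$ to every leaf label below $y^-$, and replace the subtree at $y$ by the subtree at $y^-$. This leaves $\omega$ unchanged at the position of $y$ and outside its subtree. It preserves $\nu$ at the surviving nodes, and it preserves (T1)–(T4). To *condense* a tree, prune at cloning nodes until none remains. The order will not matter to us.

Let $b>e_j$. The *$j$-twin* of a tree of type $b$ is obtained by pruning at every $y$ with $\nu(y)>e_j$ and $\nu(y^+)\not>e_j$, and then changing the type to $b-e_j$. The surviving leaves had $\nu>e_j$, so the twin is a tree.

Let $\alpha,\alpha'$ be nonempty representations of types $b$ and $b-e_j$. Their *wedge* $\alpha\wedge\alpha'$ is the following tree of type $(b-e_j,2)$, with $n+1$ colors. The root has color $n+1$. The left subtree is $\alpha'$, with $2$ appended to each leaf label. The right subtree is the condensed $j$-twin of $\alpha$, with $1$ appended to each leaf label.

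Write $\alpha\preceq\alpha'$ if the wedge is compatible. The empty representation is $\preceq$ every representation, and no nonempty one is $\preceq$ the empty one.

**Theorem 1 (Chong).** *Let $a\in\mathbb P^n$, and let $f=(f_b)_{0\le b\le a}$ be an array of integers. The following are equivalent.*

1. *$f$ is the fine f-vector of an $a$-colored complex.*
2. *$f$ is the fine f-vector of a color-compressed $a$-colored complex.*
3. *$f$ is the fine f-vector of a color-shifted $a$-colored complex.*
4. *$f_0=1$, $f_{e_i}>0$ for all $i$, and there are generalized $b$-Macaulay representations $\alpha_b$ of $f_b$, for $0<b\le a$, such that $\alpha_b\preceq\alpha_{b-e_j}$ whenever $b>e_j$.*

**Correspondence with [4].** We omit the extra root that only stores the type. Chong's "Macaulay tree" means (T1)–(T4), (R1) and (R4). "Compressed-like" means (R2) and (R3), and "condensed" means (R5). We have corrected three evident slips in the printed definitions.

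- The condensation algorithm (Definition 5.9) omits the addition of $e_{c(y)}$. This addition is needed to preserve the value, and it is made in the example of Remark 5.17.
- When $\nu_t(z)=0$, the signature formula (Definition 5.22) asks for a set of size $-1$. We take $\xi_t=\psi_t(z)$, as the proof of Lemma 5.28 does.
- The loop condition $S_0=\emptyset$ for the twin (Definition 5.40) should read $S_0\ne\emptyset$.

## 3. Ideals

**Lemma 2.** *Every $a$-colored complex has the same fine f-vector as a color-compressed one.*

*Proof.* Among the complexes with the given fine f-vector, choose $\Delta$ of least weight $\sum_{F\in\Delta}\sum_{(m,t)\in F}2^m$.

An *exchange* is a pair $(U,W)$ of disjoint sets of vertices, all of one color, with $|U|=|W|$ and with $\max U<\max W$ unless both are empty. It *applies* to $F$ if $W\subseteq F$ and $U\cap F=\emptyset$, and it then produces $F^*=(F\setminus W)\cup U$. It suffices to show that $\Delta$ is closed under all exchanges.

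Suppose not, and fix a failing exchange with $|U|$ least. Let $w=\min W$. For each $x\in U$, the complex is closed under the smaller exchange $(U\setminus x,W\setminus w)$. Call $F\in\Delta$ *moving* if $(U,W)$ applies to it and $F^*\notin\Delta$. Replace every moving $F$ by $F^*$. The resulting family $\Delta'$ has the same fine f-vector and smaller weight. We get a contradiction by showing that it is closed under deleting a vertex $x$.

First let $F$ be moving and $x\in F^*$. If $x\notin U$, then $F^*\setminus x=(F\setminus x)^*$ is either in $\Delta$ or newly added. If $x\in U$, the smaller exchange takes $F\setminus w$ to $F^*\setminus x$, which is therefore in $\Delta$. Since $F^*\setminus x$ does not contain $W$, it is not moving. In both cases it lies in $\Delta'$.

Next let $G\in\Delta$ be non-moving, and suppose that $F=G\setminus x$ is moving. If $x\notin U$, then $F^*\subseteq G^*\in\Delta$. If $x\in U$, the smaller exchange takes $G$ to $F^*\cup\{w\}$. Either way $F^*\in\Delta$, which is impossible. Hence $G\setminus x\in\Delta'$. ∎

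For $D\subseteq C_b$, the *shadow* $\partial_tD$ consists of the sets obtained by deleting one vertex of color $t$ from a member of $D$. For a vertex $v$, write $v*D=\{F\cup\{v\}:F\in D\}$.

**Lemma 3.** *Let $D\subseteq C_b$ be a nonempty ideal, with $b_t>0$.*

*(a) $\partial_tD$ is an ideal.*

*(b) Let $v=(m,t)$ be the largest vertex of color $t$ used by $D$, and suppose $m>b_t$. Write $D=D^-\sqcup v*D^+$, where $D^\pm$ do not use $v$. Then $D^\pm$ are nonempty ideals and $D^+\subseteq\partial_tD^-$. Moreover, $D^-$ uses $(m-1,t)$ and every vertex of $D$ other than $v$.*

*Proof.* (a) Put $\sigma(A)=A\cup\{\min(\mathbb P\setminus A)\}$. A set $G$ lies in $\partial_tD$ exactly when replacing $G_t$ by $\sigma(G_t)$ gives a member of $D$. So it suffices to show that $\sigma$ is weakly increasing.

Let $A<B$ and $k=\max(A\triangle B)$. Both sets miss an element of $[k]$, so $\sigma(A)$ and $\sigma(B)$ agree above $k$. If $k\notin\sigma(A)$, then $\sigma(A)<\sigma(B)$. Otherwise $\sigma(A)\supseteq[k]$, so $\sigma(A)$ contains $\sigma(B)$ and the two are equal.

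(b) Any set preceding a subset of $[m-1]$ is a subset of $[m-1]$, and adjoining $m$ preserves order. So $D^\pm$ are ideals. In a member of $D$ containing $v$, the $t$-th coordinate can be lowered to any $b_t$-subset of $[m-1]$. This gives the other claims. ∎

## 4. Compatibility is a search

### Boxes

Let $T$ be a tree of type $b$. For a node $x$, put
$$I_t(x)=\{\psi_t(x)\cup A:\ A\subseteq[\omega_t(x)],\ |A|=\nu_t(x)\}.$$
By (T1)–(T3), $\psi_t(x)$ consists of $b_t-\nu_t(x)$ numbers, all larger than $\omega_t(x)$. By (T4) at the leftmost leaf below $x$, we have $\omega(x)\ge\nu(x)>0$. So $I_t(x)$ is a nonempty interval of $C_{b_t}$.

A leaf $u$ has the *box* $B(u)=\prod_tI_t(u)$, whose top corner is $\xi(u)=(\xi_1(u),\dots,\xi_n(u))$. Let $\mathcal F(T)\subseteq C_b$ be the union of the boxes. For the empty representation put $\mathcal F=\emptyset$.

Regard the subtree $T_x$ at $x$ as a tree of type $\nu(x)$. If the root $r$ has color $t\geq1$ and $v=(\omega_t(r),t)$, then
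$$\mathcal F(T)=\mathcal F(T_{r^-})\sqcup v*\mathcal F(T_{r^+}),\tag{A}$$
and all vertices of color $t$ used by $\mathcal F(T_{r^\pm})$ are smaller than $v$. This has three consequences.

- **(F1)** $|\mathcal F(T)|$ is the value of $T$.
- **(F2)** If $\mathcal F(T)$ is an ideal, so is every $\mathcal F(T_x)$, and its largest vertex of color $s$ is $(\omega_s(x),s)$ whenever $\nu_s(x)>0$. This follows from Lemma 3(b) by induction on the tree.
- **(F3)** Condensing preserves $\mathcal F(T)$. Indeed, let $y$ be cloning of color $t$, with $m=\omega_t(y)$ and $k=\nu_t(y)$. By (T2), its subtrees have families $E\times\binom{[m-1]}k$ and $E\times\binom{[m-1]}{k-1}$, for the same family $E$ in the other colors. So the family at this position is $E\times\binom{[m]}k$ both before and after pruning.

### Gaps

Let $y$ be an internal node of color $t$. The interval $I_t(y)$ consists of $I_t(y^-)$, followed by $I_t(y^+)$, followed by a remainder that we call the *gap* of $y$. The gap is empty exactly when $\omega_t(y^+)=\omega_t(y)-1$ or $\nu_t(y)=1$.

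Now let $x$ be $t$-leading. Then $\psi_t(x)=\emptyset$, so $I_t(x)$ is an initial segment. It is tiled by gaps and by the intervals $I_t(z)$ of the $t$-parts $z$ of $x$, which occur in left-to-right order. We have $\xi_t(z)=\max I_t(z)$, and $\xi_t(x)$ is this maximum for the last part. Only the first part has $\psi_t(z)=\emptyset$. By (T2), $I_t(u)=I_t(z)$ for every leaf $u$ below $z$.

Call $T$ *gapless* if, for all such $t$ and $x$, the intervals of the $t$-parts of $x$ cover $\{A:A\le\xi_t(x)\}$. The gap of $y$ precedes the interval of some part exactly when $y$ is below the left child of a node of color $t$. Hence
$$\text{(R3)}\Rightarrow\text{gapless},\qquad\text{gapless and (R4)}\Rightarrow\text{(R3)}.\tag{B}$$

### The search

To *search* for $p\in C_b$, start at the root $z_n$. For $t=n,\dots,1$, move from $z_t$ to its unique $t$-part $z_{t-1}$ with $p_t\in I_t(z_{t-1})$, and stop if there is none. The search ends successfully at $z_0=u$ exactly when $p\in B(u)$. Note that $z_t$ depends only on $p_{t+1},\dots,p_n$.

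**Lemma 4.** *$\mathcal F(T)$ is an ideal if and only if $T$ is gapless and compatible.*

*Proof.* Suppose $\mathcal F(T)$ is an ideal. Let $x$ be $t$-leading and let $u$ be the rightmost leaf below it, so that $\xi_t(u)=\xi_t(x)$. Lower the $t$-th coordinate of $\xi(u)$ to any $A\le\xi_t(x)$. The search for the new point passes through $x$ and succeeds, so $A$ lies in the interval of a $t$-part of $x$. Thus $T$ is gapless. We may therefore assume gaplessness in both directions.

Let $u$ be any leaf, with $t$-leading ancestors $x_t$, and suppose $\psi_i(u)\ne\emptyset$. Obtain the point $p=p^i(u)$ from $\xi(u)$ by replacing the $i$-th coordinate with the predecessor of $\min I_i(u)$. For $t\ne i$,
$$p_t=\xi_t(x_{t-1})\le\xi_t(x_t).$$
Search for $p$. We get $z_t=x_t$ for $t\ge i$. Since $T$ is gapless, $z_{i-1}$ is the part immediately to the left of $x_{i-1}$. For $1\le t<i$, again by gaplessness, the search continues from $z_t$ exactly when $p_t\le\xi_t(z_t)$. It then moves to the first $t$-part $z$ with $\xi_t(z)\ge\xi_t(x_{t-1})$. This is the recursion defining $\zeta$. So, for as long as the search runs,
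$$z_t=\zeta^i_t(x_t)\qquad(1\le t<i).$$

Suppose $\mathcal F(T)$ is an ideal. Given $t<i$ and a $t$-leading $x$ with $\psi_i(x)\ne\emptyset$, let $u$ be the rightmost leaf below $x$. Since $p=p^i(u)\le\xi(u)$, the search succeeds. Hence $\zeta^i_t(x)$ exists, and $\xi_t(x)=p_t\le\xi_t(\zeta^i_t(x))$. So $T$ is compatible.

Conversely, suppose $T$ is compatible. Then $p_t\le\xi_t(x_t)\le\xi_t(z_t)$ at each step $t<i$. So every search for a point $p^i(u)$ succeeds, and it ends at a leaf $u'$ to the left of $u$. We show, by induction on the leaves from left to right, that every $q\le\xi(u)$ lies in $\mathcal F(T)$. If $q\notin B(u)$, then $q_i<\min I_i(u)$ for some $i$. Thus $\psi_i(u)\ne\emptyset$ and $q\le p^i(u)\le\xi(u')$, and the induction hypothesis applies. ∎

## 5. Representations describe ideals

**Proposition 5.** *The families $\mathcal F(\alpha)$, for $\alpha$ a representation of type $b$, are exactly the ideals of $C_b$.*

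*Proof.* A representation gives an ideal by (B) and Lemma 4. Conversely, let $D$ be a nonempty ideal.

*Step 1: build a tree with family $D$.* We use recursion on $|D|$. If $|D|=1$ or $b$ is a unit vector, take a single leaf. Its $s$-th entry is the number of vertices of color $s$ used by $D$, or $1$ if $b_s=0$.

Otherwise let $t$ be the largest coordinate in which members of $D$ differ. Split $D$ at $v=(m,t)$ as in Lemma 3(b), and attach the trees for $D^-$ and $D^+$ to a root $r$ of color $t$. For $s>t$, every member of $D$ has $s$-th coordinate $[b_s]$. So the recursion never splits in color $s$, and every leaf gets $s$-th entry $\max(b_s,1)$. This gives (T1) and (T2), and (T4) is inherited. By (F2) for the subtrees, $\omega_t(r^-)=m-1\ge\omega_t(r^+)$; if $b_t=1$, the last number is $1$. So (T3) holds, and the family is $D$ by (A).

*Step 2: arrange (R4) and (R5).* Call a leaf entry $\omega_t(u)$ *idle* if $\nu_t(u)=0$. Fix a positive integer $M$, and reset the idle entries as follows. If $b_t=0$, use $M$. Otherwise $u$ is below $y^+$ for a unique $y$ of color $t$ with $\nu_t(y)=1$, and we use $\omega_t(y)-1$. No $\omega_t(x)$ with $\nu_t(x)>0$ changes, so the boxes stay the same. Conditions (T1)–(T4) persist, and (R4) now holds.

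Now condense. This gives (R5), and it keeps the family by (F3). It also keeps (R4) and the entries $M$. Indeed, pruning at a node $y$ of color $t$ changes only $t$-th entries below $y^-$. Since $\nu_t(y^-)>0$, any idle entry among these rises together with the node that prescribes it.

*Step 3: the other conditions now hold.* Lemma 4 and (B) give compatibility and (R3). For an internal node $y$ of color $t$, we claim that
$$\omega_s(y^+)\le\omega_s(z)\quad\text{for all }s\ne t\text{ and all }(t-1)\text{-leading }z\text{ below }y^-.\tag{C}$$
The rightmost such $z$ then gives (R2). The leftmost has $\omega_s(z)=\omega_s(y^-)$, and with (T3) it gives (R1).

If $s>t$ or $b_s=0$, the two sides of (C) are equal. Otherwise $\nu_s(y^+)=\nu_s(z)=b_s>0$. By (F2), some point $p$ in a box below $y^+$ has $\omega_s(y^+)\in p_s$. Lower $p_t$ to an element of $I_t(z)$. The new point lies in $D$ and its search passes through $z$, so it lies in a box below $z$. Now (F2) at $z$ gives (C). ∎

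## 6. Twins describe shadows

**Proposition 6.** *Let $\alpha,\alpha'$ be representations of types $b$ and $b-e_j>0$. Then $\alpha\preceq\alpha'$ if and only if $\partial_j\mathcal F(\alpha)\subseteq\mathcal F(\alpha')$.*

*Proof.* We first show, by induction on a tree $T$ of type $b>e_j$, that if $D=\mathcal F(T)$ is an ideal, then the $j$-twin has family $\partial_jD$. This is clear for a single leaf.

Otherwise let the root $r$ have color $t$, and write $D=D^-\sqcup v*D^+$ as in (A). Then
$$\partial_jD=\partial_jD^-\cup v*\partial_jD^+.$$
When $t=j$, this uses $D^+\subseteq\partial_jD^-$ from Lemma 3(b). There are three cases.

- *$b-e_t>e_j$.* The root is not pruned, $\omega(r)$ is unchanged, and both subtrees are replaced by their twins. Apply the induction hypothesis and (A).
- *$t=j$ and $b_j=1$.* Then $\partial_jD^+=\emptyset$. The twin of $T$ is the twin of its left subtree with the $j$-th entries, which are all idle, raised by one. Apply the induction hypothesis.
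- *$b-e_t=e_j$.* The twin has type $e_t$, so by (T4) it is a single leaf, labeled $\omega(r)$. Its family consists of the singletons of color $t$ up to $\{v\}$. So does the ideal $\partial_jD$.

The proposition is immediate if $\alpha$ or $\alpha'$ is empty. Otherwise, by what we just proved and (F3),
$$\mathcal F(\alpha\wedge\alpha')=\bigl(\mathcal F(\alpha')\times\{\{1,2\}\}\bigr)\cup\bigl(\partial_j\mathcal F(\alpha)\times\{\{1,3\}\}\bigr).$$
Both $\mathcal F(\alpha')$ and $\partial_j\mathcal F(\alpha)$ are ideals, so both subtrees of the wedge are gapless by Lemma 4. Since $\{1,2\}$ and $\{1,3\}$ are the first two elements of $C_2$, the wedge is gapless too. By Lemma 4, it is compatible exactly when the displayed family is an ideal. That happens exactly when $\partial_j\mathcal F(\alpha)\subseteq\mathcal F(\alpha')$. ∎

**Proof of Theorem 1.** Lemma 2 gives (1)⇒(2), and (2)⇒(3)⇒(1) are immediate.

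For (2)⇒(4), use Proposition 5 to choose $\alpha_b$ with $\mathcal F(\alpha_b)=\Delta_b$. Its value is $f_b$ by (F1). Since $\partial_j\Delta_b\subseteq\Delta_{b-e_j}$, Proposition 6 gives $\alpha_b\preceq\alpha_{b-e_j}$. Clearly $f_0=1$ and $f_{e_i}>0$.

For (4)⇒(2), put $\Delta=\{\emptyset\}\cup\bigcup_b\mathcal F(\alpha_b)$. It is a complex by Proposition 6, and it is color-compressed by Proposition 5. Its fine f-vector is $f$ by (F1), so every color occurs. ∎

## 7. Complements

Nothing in this section is needed for Theorem 1.

### The second definition of $\preceq$

Definition 5.43 of [4] asks that the wedge be compatible, "or equivalently" that it be a representation.

**Proposition 7.** *Theorem 1 remains true if $\preceq$ also requires the wedge to satisfy (R1), (R2), (R3) and (R5). It becomes false if (R4) is required.*

*Proof.* For the first claim, only (2)⇒(4) needs checking. Construct all $\alpha_b$ with the same $M\ge\max_if_{e_i}$. In each wedge, (R5) holds because both subtrees are condensed and their labels differ in the last entry.

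Pruning preserves (R3) and (C): it can discard comparisons, but it does not change the difference between the two sides of those that remain. So these conditions hold in both subtrees. At the root, (R3) is vacuous, and (C) says that $\omega_s$ at the root of $\alpha_b$ is at most $\omega_s$ at the root of $\alpha_{b-e_j}$. This follows from (F2) if $(b-e_j)_s>0$, and from the choice of $M$ otherwise. As before, (C) gives (R1) and (R2).

For the second claim, take $a=(1,2)$ and the fine f-vector of the complex generated by
$$D=\{(\{1\},\{1,2\}),\ (\{1\},\{1,3\})\}.$$
Here $f_{(1,0)}=1$ and $f_{(1,2)}=2$. By the proof of (4)⇒(2), any array as in (4) has $\mathcal F(\alpha_{(1,2)})=D$. So $\alpha_{(1,2)}$ has a root $r$ of color $2$ and two leaves, labeled $(1,2)$ and $(1,1)$. Its condensed $2$-twin is the same labeled tree with type $(1,1)$. There $\nu_2(r)=1$, $\omega_2(r)=3$ and $\omega_2(r^+)=1$, which violates (R4). ∎

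The second definition can also be repaired by resetting the twin's idle entries as in Step 2 before condensing. The family of the wedge is unchanged, and Step 3 shows that the wedges arising from a color-compressed complex are then representations. So Theorem 1 holds in that form as well.

### Cohen–Macaulay complexes

Chong's other characterization also follows. Let $\alpha$ be a nonempty representation of type $a$, and let $\langle D\rangle$ be the complex generated by $D=\mathcal F(\alpha)$. Lemma 3(b) gives $\langle D\rangle=\langle D^-\rangle\sqcup v*\langle D^+\rangle$. By induction on the tree, the fine f-vector of $\langle D\rangle$ is
$$f_b=\sum_u\prod_t\binom{\omega_t(u)}{\nu_t(u)+b_t-a_t},\tag{D}$$
where binomial coefficients with negative lower index are zero. By Proposition 5 and Lemma 3(a), these arrays are exactly the fine f-vectors of color-compressed complexes whose facets all have type $a$.

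For $a=(1,\dots,1)$, color-compressed and color-shifted mean the same thing. Babson and Novik [1, Theorems 6.2 and 6.5] showed that the flag f-vectors of completely balanced Cohen–Macaulay complexes are exactly those of pure color-shifted completely balanced complexes. With this input, which Chong also uses, those flag f-vectors are exactly the arrays (D). This is [4, Theorem 5.37].
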